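\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\OO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\Aff}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kb}{{\overline K}}
\newcommand{\kb}{{\overline k}}
\newcommand{\trop}{\operatorname{Trop}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weight Zero Cohomology of Sch\"on Varieties]
{Weight Zero Cohomology of Sch\"on Varieties without Semistable Reduction}
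\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helm and Katz identified the weight zero part of the \'etale cohomology of a
sch\"on variety $X$ over a discretely valued field with the cohomology of a
polyhedral complex $\Gamma_X$ lying over $\trop(X)$. We give a short proof that
uses no normal crossings model, no weight spectral sequence, and no analytic
spaces. Base change along the multiplication map reduces the theorem to the fact
that a smooth variety over the residue field has no cohomology of weight zero in
positive degree. The argument applies to every tropical compactification of $X$,
smooth or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed subvariety of a torus $T=\GG_m^n$ over the fraction field
$K$ of a discrete valuation ring $\OO$. The closure of the set of valuations of
the points of $X$ is a polyhedral set $\trop(X)\subset\RR^n$, and one would like
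to know how much of the cohomology of $X$ this set remembers. The question has a
good answer when $X$ is \emph{sch\"on} in the sense of Tevelev \cite{Te} and
Luxton--Qu \cite{LQ}. Following work of Hacking \cite{Ha} on constant
coefficients and of Speyer \cite{Sp} on curves, Helm and Katz attached to such an
$X$ a polyhedral complex $\Gamma_X$ with a finite-to-one map to $\trop(X)$. Their
main theorem \cite[Theorem 6.1]{HK} is a natural isomorphism
\[
H^r(\Gamma_X,\QQ_l)\cong W_0H^r(\overline X_\Kb,\QQ_l),
\]
where $\overline X$ is a suitable smooth tropical compactification of $X$ and $W$
is the weight filtration on \'etale cohomology.

We know of two proofs. Both begin by building a normal crossings model of
$\overline X$ over a ramified extension of $\OO$, a step that rests on the
unimodular triangulation theorem of \cite{KKMS}. Helm and Katz then read the
result off the bottom row of the Rapoport--Zink spectral sequence \cite{RZ},
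whose construction requires the calculation of the nearby cycles of a semistable
family and of a filtration on them. Gubler, Rabinoff and Werner \cite[\S9]{GRW}
show instead that $\Gamma_X$ is a deformation retract of the analytification of
$X$. When $K$ is a local field they conclude by a theorem of Berkovich \cite{B},
which identifies the cohomology of the analytification with the weight zero part.

The proof given here (Theorem~\ref{thm:main}) needs none of these results. It
works directly with the smooth multiplication map that defines a sch\"on variety,
and it has three steps. First, the nearby cycles of an affine toric scheme have
the cohomology of a torus (Proposition~\ref{prop:chart} and its corollary).
Second, modulo positive weights, this cohomology is unchanged by a smooth
morphism under which each orbit of the special fiber has nonempty connected
preimage (Proposition~\ref{prop:transfer}). Third, each cell of $\Gamma_X$
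determines an open subset of the degeneration on which the multiplication map is
such a morphism. These open sets therefore form a cover that is acyclic modulo
positive weights, and the theorem follows as it would for a good cover of a
manifold.

Our tools are the basic theorems of \'etale cohomology and Deligne's bound on the
weights of a smooth variety over the residue field. No result of \cite{HK} is
assumed. Since we never subdivide $\trop(X)$, we obtain the theorem for all
tropical compactifications, including singular ones. The same argument gives it
for $X$ itself.

Several of the ideas have earlier sources. Transporting local properties of a
toric variety along the multiplication map is the method of \cite{Te}, \cite{Ha}
and \cite{HK}. Proposition~\ref{prop:chart} is proved by a device from Deligne's
finiteness theorems \cite{D1}: induction confines the possible failure of a local
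statement to finitely many places, and a compactification rules it out. We claim
no novelty for its statement, as Nakayama \cite{N} has computed the nearby cycles
of log smooth families by means of log \'etale cohomology. The filtration by
smooth strata in Proposition~\ref{prop:transfer} is close to an argument of
Esnault \cite[\S2]{E} for regular models, with smooth base change in place of
Gabber's purity theorem. Discarding positive weights is a familiar way to reach
dual complexes in Hodge theory; see for instance \cite{ABW}. Finally,
Katz--Stapledon \cite{KS} and Nicaise--Payne--Schroeter \cite{NPS} give related
cell-by-cell formulas for sch\"on varieties in the Grothendieck ring.

\section{Toric Schemes and Polyhedra}\label{sec:toric}

Fix an algebraic closure $\Kb$ of $K$ and an extension $v:\Kb^*\to\QQ$ of the
valuation. Its valuation ring $R$ is strictly henselian, and the residue field
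$\kb$ of $R$ is an algebraic closure of the residue field $k$ of $\OO$. Let $G$
be the group of automorphisms of $\Kb/K$ that preserve $v$; for henselian $\OO$
this is the absolute Galois group. All $R$-schemes $\CY$ will be separated and of
finite presentation, with generic fiber $\CY_\eta$ and special fiber $\CY_s$. We
put $\CT=\GG_{m,R}^n$.

By a \emph{polyhedron} we mean a rational polyhedron $P\subset\RR^n$ that has a
vertex. We write $\tilde P$ for the closed cone over $P\times\{1\}$, and $Q\le P$
if $Q$ is a nonempty face of $P$. A \emph{polyhedral complex} is a finite set
$\Sigma$ of polyhedra, closed under taking faces, such that the cones $\tilde P$
and their faces form a fan $\tilde\Sigma$. It is \emph{complete} if its support
is $\RR^n$. The schemes
\[
\CU_P=\Spec\bigoplus_{u\in\ZZ^n}
\{a\in\Kb: v(a)+\langle u,w\rangle\ge0\text{ for all }w\in P\}\,x^u
\qquad(P\in\Sigma)
\]
glue to an integral $R$-scheme $\PP$ with an action of $\CT$, containing $T_\Kb$
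as an open subscheme. We use the following standard facts
\cite[\S\S6, 7, 11]{Gu}.
\begin{itemize}
\item The generic fiber of $\CU_P$ is the affine toric variety of the recession
cone of $P$.
\item The torus orbits in the two fibers of $\PP$ correspond to the cones
$\kappa\in\tilde\Sigma$. The orbit of $\kappa$ lies in $\CU_P$ exactly when
$\kappa$ is a face of $\tilde P$.
\item The orbits in $\PP_s$ are the orbits $O_P$ of the cones $\tilde P$. The
closure of $O_Q$ is a normal variety, and is the union of the $O_P$ with
$P\ge Q$.
\item If $\Sigma$ is complete then $\PP$ is proper over $R$. A subdivision of
$\Sigma$ induces a proper equivariant map $\PP'\to\PP$.
\end{itemize}
Suppose that $\dim P=p$. After a translation by a point of $T(\Kb)$ and a
monomial change of coordinates, $P=P'\times\{0\}$ with $P'\subset\RR^p$. The
definition then gives
\begin{equation}\label{eq:product}
\CU_P\cong\CU_{P'}\times\GG_m^{n-p},\qquad O_P\cong\{o\}\times\GG_m^{n-p},
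\end{equation}
where $o=O_{P'}$ is a single point.

The \emph{order complex} $|S|$ of a finite poset $S$ is the simplicial complex of
chains in $S$. We record the form that barycentric subdivision takes when cells
may be unbounded.

\begin{lemma}\label{lem:order}
Let $\Gamma$ be glued from finitely many polyhedra along faces, in such a way
that each polyhedron embeds, and let $S$ be its poset of cells. There is a map
$|S|\to\Gamma$, natural up to homotopy, that is an isomorphism on integral
homology.
\end{lemma}

\begin{proof}
Send each vertex of $|S|$ to a point of the corresponding cell, and extend
linearly. Any two maps that send each chain into its largest cell are linearly
homotopic, which gives naturality. If $S$ has a greatest element, both spaces are
contractible. Otherwise $\Gamma$ is empty or is a union of two smaller
subcomplexes, and we conclude by induction and the Mayer--Vietoris sequence.
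\end{proof}

\section{The Parameterizing Complex}\label{sec:param}

Let $X\subset T$ be a closed subvariety over $K$, and let $\Sigma$ be a
polyhedral complex with support $\trop(X)$. Let $\CX$ be the closure of $X_\Kb$
in $\PP$. Then $\CX_\eta=\overline X_\Kb$, where $\overline X$ is the closure of
$X$ in the toric variety over $K$ of the recession fan of $\Sigma$. The group $G$
acts on $\CX$.

\begin{defn}
We call $\Sigma$ a \emph{sch\"on decomposition} for $X$ if $\CX$ is proper over
$R$ and the multiplication map $m:\CT\times\CX\to\PP$ is smooth and surjective.
\end{defn}

Fix such a $\Sigma$. A \emph{stratum over $P$} is a connected component of
$\CX\cap O_P$. We put $\CX_P=\CX\cap\overline{O_P}$.

\begin{lemma}\label{lem:strata}
For $Q\in\Sigma$, the scheme $\CX_Q$ is nonempty, and is the disjoint union of
the closures of the strata over $Q$. A stratum over $P$ lies in exactly one of
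these closures if $Q\le P$, and meets none of them otherwise.
\end{lemma}

\begin{proof}
The scheme $\CT_s\times\CX_Q=m^{-1}(\overline{O_Q})$ is smooth and surjective
over the normal variety $\overline{O_Q}$. So $\CX_Q$ is nonempty and normal, and
$\CX\cap O_Q$ is open and dense in it. This gives the first claim. The second
follows because strata are connected.
\end{proof}

Let $S$ be the set of strata, ordered by $Z'\le Z$ if $Z\subset\overline{Z'}$. If
$Z$ lies over $P$, the lemma identifies $\{Z':Z'\le Z\}$ with the poset of faces
of $P$. We may therefore take a copy of $P$ for each stratum over $P$ and glue
these along faces. The result is a space $\Gamma_\Sigma$ with poset of cells $S$,
equipped with a map to $\trop(X)$.

This construction is functorial. Let $\phi:T_1\to T_2$ be a homomorphism of tori
that carries $X_1$ into $X_2$, and carries each polyhedron of a sch\"on
decomposition $\Sigma_1$ into a polyhedron of a sch\"on decomposition $\Sigma_2$.
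Then $\phi$ extends to a map $\CX_1\to\CX_2$. This map sends each stratum into a
stratum and, being continuous, preserves their order. It therefore induces a map
$\Gamma_{\Sigma_1}\to\Gamma_{\Sigma_2}$.

\begin{lemma}\label{lem:subdivide}
Every subdivision $\Sigma'$ of $\Sigma$ is a sch\"on decomposition, and the map
$\Gamma_{\Sigma'}\to\Gamma_\Sigma$ is a homeomorphism.
\end{lemma}

\begin{proof}
The scheme $\CX'=\CX\times_\PP\PP'$ is proper over $R$. Its multiplication map is
a base change of $m$, so it is smooth and surjective. By flatness the preimage
$\CT\times X_\Kb$ of $T_\Kb$ is schematically dense in $\CT\times\CX'$. Hence
$\CX'$ is the closure of $X_\Kb$, which proves the first claim.

If the relative interior of $Q\in\Sigma'$ lies in that of $P\in\Sigma$, then
$O_Q$ is the product of $O_P$ with a torus. So the strata over $Q$ correspond
bijectively to those over $P$, and $\Gamma_{\Sigma'}$ is a subdivision of
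$\Gamma_\Sigma$.
\end{proof}

Any two decompositions of $\trop(X)$ have a common subdivision, so we may write
$\Gamma_X$ for $\Gamma_\Sigma$.

\begin{rem}\label{rem:compare}
In \cite{HK} the toric schemes are formed over $\OO$ or a finite extension of it.
A tropical pair for a sch\"on variety then has support $\trop(X)$, proper
closure, and smooth surjective multiplication map \cite{LQ}. Our $\PP$ is the
base change of that toric scheme to $R$ if the vertices of $\Sigma$ are integral.
In general it has a finite equivariant map to the base change that is an
isomorphism on generic fibers. By the first paragraph of the last proof, every
tropical pair for a sch\"on variety thus gives a sch\"on decomposition. This
applies in particular to the normal crossings pairs of \cite{HK}. The cells of
the complex defined there are indexed by the geometric irreducible components of
the $\CX_P$, so by Lemma~\ref{lem:strata} that complex is our $\Gamma_X$.
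\end{rem}

\section{Weights and nearby cycles}\label{sec:weights}

As in \cite{HK}, we assume that $k$ is purely inseparable over a finitely
generated field, and we fix a prime $l$ invertible in $k$. Cohomology has
coefficients in $\QQ_l$ unless others are shown.

A \emph{module} will be a continuous finite-dimensional $\QQ_l$-representation of
an open subgroup of $G$, which we shrink when convenient. Following
\cite[2.2]{I}, a module is \emph{pure of weight $w$} if an open subgroup acts on
it through the absolute Galois group of a finite extension $k'$ of $k$, and this
action comes from a lisse sheaf that is pointwise pure of weight $w$. Here the
sheaf lives on an integral scheme of finite type over $\ZZ[1/l]$ over whose
function field $k'$ is purely inseparable. A module \emph{has weights $\ge a$} if
it has a finite filtration whose quotients are pure of weights $\ge a$, and
similarly for $\le a$. These conditions pass to subquotients and extensions, and
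weights add under tensor product.

\begin{defn}
A module is \emph{positive} if it has weights $\ge1$. A map of modules is an
\emph{equivalence} if its kernel and cokernel are positive.
\end{defn}

Equivalences are the isomorphisms modulo a Serre subcategory, so they compose and
satisfy the five lemma. A module $M$ has at most one submodule of weights $\le0$
with positive quotient, since any such submodule maps to zero in the quotient by
any other. We denote it by $W_0M$. When $M$ has a weight filtration, this agrees
with the usual notation.

We need only one theorem about weights.

\begin{thm}[Deligne]\label{thm:deligne}
If $Y$ is a smooth variety over $\kb$, then $H^q(Y)$ has weights $\ge q$. In
particular, if $Y$ is nonempty and connected, the unit map $\QQ_l\to H^*(Y)$ is
an equivalence.
\end{thm}

This is the Poincar\'e dual of the bound \cite[3.3.1]{D2} on cohomology with
compact supports, applied to a model of $Y$ of finite type over $\ZZ[1/l]$.

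We will treat $\overline X$ and $X$ together. For $\overline X$, let $\PP^\circ$
denote the generic fiber of any toric scheme $\PP$. For $X$, let it denote the
open torus in the generic fiber. Fix one of these two conventions. Given a scheme
$\CY$ over a toric scheme $\PP$, let $j:\CY^\circ\to\CY$ be the inclusion of the
preimage of $\PP^\circ$, let $i:\CY_s\to\CY$ be that of the special fiber, and
put
\[
\Psi=i^*Rj_*\QQ_l,\qquad h^*(\CY)=H^*(\CY_s,\Psi).
\]
In the first convention $\Psi$ is the usual complex of nearby cycles. The groups
$h^*$ are contravariant for $R$-morphisms that carry $\CY_1^\circ$ into
$\CY_2^\circ$, and there is a natural restriction map
\begin{equation}\label{eq:res}
H^*(\CY^\circ)=H^*(\CY,Rj_*\QQ_l)\longrightarrow h^*(\CY).
\end{equation}
We call $\CY$ \emph{acyclic} if the unit map $\QQ_l\to h^*(\CY)$ is an
equivalence.

As usual, arguments with sheaves are made with coefficients $\ZZ/l^\nu$ before
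passing to the limit. The limit is exact because $\Psi$ is constructible
\cite[1.1, 3.2]{D1}. Any finite diagram of our schemes descends to the valuation
ring of a finite extension of $K$, so the resulting maps are equivariant for an
open subgroup of $G$. We use three facts from \cite[XII, XV, XVI]{SGA4}, in which
$F$ is any bounded below complex on $\CY$.
\begin{itemize}
\item \emph{Proper base change.} If $\CY$ is proper over $R$, then
$H^*(\CY,F)=H^*(\CY_s,i^*F)$. In particular \eqref{eq:res} is then an
isomorphism.
\item \emph{Smooth base change.} Smooth pullback commutes with derived direct
image along open immersions. It therefore commutes with the formation of $\Psi$,
and with $R\iota^!$ for a closed immersion $\iota$.
\item \emph{The affine line and the multiplicative group.} Writing $F$ also for
its pullbacks, we have $H^r(\CY\times\Aff^1,F)=H^r(\CY,F)$ and
\begin{equation}\label{eq:gm}
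H^r(\CY\times\GG_m,F)=H^r(\CY,F)\oplus H^{r-1}(\CY,F)(-1).
\end{equation}
\end{itemize}

Finally, we recall the spectral sequence of a cover indexed by a poset.

\begin{lemma}\label{lem:cover}
Let $(V_\sigma)_{\sigma\in A}$ be an increasing family of open subsets of a
scheme $V$, indexed by a finite poset. Suppose that for every $x\in V$ the order
complex of $A_x=\{\sigma:x\in V_\sigma\}$ has the integral homology of a point.
For a bounded below complex $F$ on $V$ there is then a spectral sequence
\[
E_1^{p,q}=\bigoplus_{\sigma_0<\dots<\sigma_p}H^q(V_{\sigma_0},F)
\ \Longrightarrow\ H^{p+q}(V,F),
\]
natural in all the data, in which $d_1$ is the alternating sum of restriction
maps.
\end{lemma}

\begin{proof}
Let $\ZZ_\sigma$ be the constant sheaf $\ZZ$ on $V_\sigma$, extended by zero. The
complex
\[
\cdots\to\bigoplus_{\sigma_0<\sigma_1}\ZZ_{\sigma_0}\to
\bigoplus_{\sigma_0}\ZZ_{\sigma_0}\to\ZZ\to0
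\]
is exact, because its stalk at $x$ is the augmented chain complex of $|A_x|$. Now
apply $R\operatorname{Hom}(-,F)$.
\end{proof}

The hypothesis holds at $x$ whenever $A_x$ has a least element, for then $|A_x|$
is a cone.

\section{Cohomology of toric charts}\label{sec:charts}

Although $\CU_P$ is not proper, its nearby cycles compute the cohomology of
$\CU_P^\circ$. We prove this by placing $P$ in a complete complex.

\begin{prop}\label{prop:chart}
For every polyhedron $P\subset\RR^n$, the map $H^*(\CU_P^\circ)\to h^*(\CU_P)$ is
an isomorphism.
\end{prop}

\begin{proof}
On any toric scheme, let $\Phi$ be the restriction of $Rj_*\QQ_l$ to the generic
fiber, extended by zero. In view of the triangle $\Phi\to Rj_*\QQ_l\to i_*\Psi$,
we must show that $H^*(\CU_P,\Phi)=0$. We use induction on $n$. If $\dim P<n$,
then by smooth base change $\Phi$ is pulled back from the first factor of
\eqref{eq:product}, and the claim follows from \eqref{eq:gm} and the inductive
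hypothesis.

Suppose that $\dim P=n$; this includes the case $n=0$. The hyperplanes spanned by
the facets of $P$ cut $\RR^n$ into a complete complex $\Delta$ that contains $P$.
Let $\PP_\Delta$ be its toric scheme. We check that Lemma~\ref{lem:cover} applies
to the cover $(\CU_Q)_{Q\in\Delta}$ of $\PP_\Delta$. If $x\in O_Q$, then $Q$ is
the least element of $\Delta_x$. If $x$ lies in the generic fiber, in the orbit
of a cone $\kappa\subset\RR^n\times\{0\}$, then
$\Delta_x=\{Q:\kappa\subset\tilde Q\}$. Projection along $\kappa$ identifies this
poset with a complete complex in $\RR^n/\operatorname{Span}\kappa$, namely the
slice at height one of the star of $\kappa$. So $|\Delta_x|$ has the homology of
a point by Lemma~\ref{lem:order}.

In the resulting spectral sequence for $\Phi$ we have $E_1^{p,q}=0$ for $p>0$,
because $Q_0<Q_1$ forces $\dim Q_0<n$. Therefore
\[
\bigoplus_{Q\in\Delta}H^q(\CU_Q,\Phi)=H^q(\PP_\Delta,\Phi).
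\]
The right side is zero by proper base change, since $i^*\Phi=0$.
\end{proof}

\begin{cor}\label{cor:chart}
The scheme $\CU_P$ is acyclic. In particular $h^*(\CU_P)$ has weights $\ge0$.
\end{cor}

\begin{proof}
In either convention $\CU_P^\circ$ is an affine toric variety. The action of a
cocharacter in the relative interior of its cone extends to an $\Aff^1$-homotopy
that retracts it onto its closed orbit. So it has the cohomology of a torus,
which is $\QQ_l$ in degree $0$ and is pure of weight $2q$ in degree $q$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $f:\CY\to\CU_P$ be a smooth morphism such that $Y_Q=f^{-1}(O_Q)$ is nonempty
and connected for every face $Q$ of $P$. Then $\CY$ is acyclic.
\end{prop}

\begin{proof}
By the corollary, it is enough to show that $f^*:h^*(\CU_P)\to h^*(\CY)$ is an
equivalence. Filter $(\CU_P)_s$ by open subsets, adding the orbits $O_Q$ one at a
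time in order of increasing $\dim Q$, and filter $\CY_s$ by their preimages. By
the long exact sequences of cohomology with supports, excision, and the five
lemma, it suffices to show that each map
\begin{equation}\label{eq:supports}
f^*:H^*_{O_Q}\bigl((\CU_Q)_s,\Psi\bigr)\longrightarrow
H^*_{Y_Q}\bigl((f^{-1}\CU_Q)_s,\Psi\bigr)
\end{equation}
is an equivalence.

Write $\CU_Q$ as the product of $\CU_{Q'}$ and a torus, as in
\eqref{eq:product}, and put $C=H^*_{\{o\}}((\CU_{Q'})_s,\Psi)$. Both $\CU_Q$ and
$f^{-1}\CU_Q$ are smooth over $\CU_{Q'}$, and their fibers over $o$ are $O_Q$ and
$Y_Q$. If $\iota$ is the inclusion of either fiber, smooth base change shows that
$R\iota^!\Psi$ is pulled back from the point $o$, where its cohomology is $C$.
Thus \eqref{eq:supports} is the map
\[
f^*\otimes1:H^*(O_Q)\otimes C\longrightarrow H^*(Y_Q)\otimes C.
\]
The varieties $O_Q$ and $Y_Q$ are smooth, nonempty and connected, so
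$H^*(O_Q)\to H^*(Y_Q)$ is an equivalence by Theorem~\ref{thm:deligne}. It remains
one after tensoring with $C$, provided that $C$ has weights $\ge0$.

To see that it does, note that $C$ lies in a long exact sequence with
$h^*(\CU_{Q'})$ and $H^*((\CU_{Q'})_s\setminus\{o\},\Psi)$. The first has weights
$\ge0$ by Corollary~\ref{cor:chart}. So does the second, by the same corollary
and Lemma~\ref{lem:cover}, applied to the cover by the special fibers of the
charts of the proper faces of $Q'$.
\end{proof}

\section{Weight zero cohomology of sch\"on varieties}\label{sec:main}

We return to the notation of Section~\ref{sec:param}. By
Remark~\ref{rem:compare}, the following statement contains
\cite[Theorem 6.1]{HK}.

\begin{thm}\label{thm:main}
Let $\Sigma$ be any sch\"on decomposition for $X$, and let $\overline X$ be the
corresponding compactification. For every $r$ there are $G$-equivariant
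isomorphisms
\[
H^r(\Gamma_X,\QQ_l)\cong W_0H^r(\overline X_\Kb,\QQ_l)\cong
W_0H^r(X_\Kb,\QQ_l),
\]
compatible with subdivisions and with homomorphisms of tori. The resulting
natural map
\[
H^r(\trop(X),\QQ_l)\longrightarrow W_0H^r(\overline X_\Kb,\QQ_l)
\]
is an isomorphism when all the $\CX_P$ are connected.
\end{thm}

\begin{proof}
For a stratum $Z$ over $P$, let $V_Z$ be the union of the strata $Z'\le Z$. By
Lemma~\ref{lem:strata}, its complement in $\CX_s$ is the union of the closures of
the remaining strata, so $V_Z$ is open. Choose an open subscheme
$\CV\subset\CX\cap\CU_P$ with special fiber $V_Z$. The map
\[
m:\CT\times\CV\longrightarrow\CU_P
\]
is smooth. For $Q\le P$ the preimage of $O_Q$ is $\CT_s\times Z'$, where $Z'$ is
the unique stratum over $Q$ with $Z'\le Z$. Hence $\CT\times\CV$ is acyclic by
Proposition~\ref{prop:transfer}. As $(\CT\times\CV)^\circ=\CT\times\CV^\circ$,
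the projection and the unit section make $h^*(\CV)$ a direct summand of
$h^*(\CT\times\CV)$, compatibly with units. So $\CV$ is acyclic as well; that is,
$\QQ_l\to H^*(V_Z,\Psi)$ is an equivalence.

Apply Lemma~\ref{lem:cover} to the cover $(V_Z)_{Z\in S}$ of $\CX_s$. This is
allowed because the stratum containing $x$ is the least element of $S_x$. Since
$\CX$ is proper, we obtain a first quadrant spectral sequence
\[
E_1^{p,q}=\bigoplus_{Z_0<\dots<Z_p}H^q(V_{Z_0},\Psi)
\ \Longrightarrow\ h^{p+q}(\CX)=H^{p+q}(\CX^\circ).
\]
We have just seen that the rows with $q>0$ are positive, and that the units give
a termwise equivalence from the simplicial cochain complex of $|S|$ to the row
$q=0$. Using Lemma~\ref{lem:order} and the edge map, we conclude that
\[
c:H^r(\Gamma_X)\cong H^r(|S|)\longrightarrow E_2^{r,0}
\longrightarrow H^r(\CX^\circ)
\]
is an equivalence. Its source is pure of weight $0$, because $G$ acts on it
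through permutations of the finite set $S$. The kernel of $c$ is therefore zero,
and the image is a submodule of weight $0$ with positive quotient. In other
words, $c$ is an isomorphism onto $W_0H^r(\CX^\circ)$. In our two conventions
$\CX^\circ$ is $\overline X_\Kb$ and $X_\Kb$ respectively.

An element of $G$, or a homomorphism of tori as in Section~\ref{sec:param}, gives
an order-preserving map $\phi$ on strata and carries $V_Z$ into $V_{\phi(Z)}$. It
thus induces a map of spectral sequences that preserves units, and so commutes
with $c$. A subdivision is the case of the identity homomorphism.

Finally, if every $\CX_P$ is connected, Lemma~\ref{lem:strata} shows that there
is exactly one stratum over each $P$. Then $\Gamma_X\to\trop(X)$ is a
homeomorphism.
\end{proof}

\begin{rem}
The proof constructs $W_0$, so it does not depend on the existence of the weight
filtration. Theorem~\ref{thm:deligne} was applied only to tori and to the
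varieties $\CT_s\times Z$. For a normal crossings pair these are complements of
simple normal crossings divisors in smooth proper varieties. In that case the
bound follows by Gysin sequences from the purity of the cohomology of smooth
proper varieties, which is the form of the Weil conjectures used in \cite{HK}.
\end{rem}

\end{document}
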